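\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ce}{c_{\mathrm{eff}}}
\newcommand{\BTZ}{\mathrm{BTZ}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Causal Shadow and Universal Bounds on\\ Holographic Entanglement in Janus-Type Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the inter-boundary mutual information in every three-dimensional two-sided black hole that is sliced by AdS$_2$ and obeys the null energy condition. The time-dependent Janus black hole is one member of this class. For any two intervals at any times, the mutual information is at most $\ce/c$ times its BTZ value, where $\ce$ is the effective central charge of the dual interface. In this class a causal shadow always makes the phase transition of the extremal surfaces strictly earlier. The transition is absent for intervals shorter than $\frac{\beta}{4}\,\ce/c_{LR}$, where $c_{LR}$ measures energy transmission, and the constant is optimal. A wide shadow removes the transition at fixed $\ce/c$, but not in general. For the Janus black hole we find the transition time at arbitrary deformation.
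\end{abstract}

\tableofcontents

\section{Introduction}

Holographic entanglement entropy \cite{RT,HRT} is one of the few boundary quantities that see behind a horizon. Take an interval $|\theta|\le\theta_\infty$ on each boundary of the BTZ black hole with inverse temperature $\beta=2\pi/r_0$. The extremal surface for their union first runs through the wormhole. At the time $t_c$ given by $\cosh r_0t_c=\sinh r_0\theta_\infty$, it jumps to a pair of surfaces attached to one boundary each, and the mutual information vanishes from then on \cite{HM}.

A longer wormhole can contain a causal shadow, a region out of causal contact with both boundaries \cite{HHLR}. Examples suggest that such wormholes carry less mutual information \cite{SS,FMW}. Nakaguchi, Ogawa and Ugajin \cite{NOU} examined this in the time-dependent Janus black hole \cite{BGH,BGK}. They found, to second order in the deformation $\gamma$ and numerically, that the transition comes earlier than in BTZ. They also found, in a large-interval approximation, that it disappears as $\gamma^2\to1/2$ and the shadow becomes wide.

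The Janus black hole is dual to a conformal interface placed in Euclidean time, and much has since been learned about such interfaces. They have an effective central charge $\ce$ for entanglement \cite{SakaiSatoh,KLS,KKOSW1} and a coefficient $c_{LR}$ for energy transmission \cite{BBCPS}. If $c_\pm$ are the central charges on the two sides, then $c_{LR}\le\ce\le\min(c_+,c_-)$. The upper bound is due to \cite{KKOSW1}. The lower bound was shown holographically in \cite{KKOSW2} and recently in field theory in \cite{GKOW}. Geodesics for single intervals in general interface geometries were analysed in \cite{KLS,AKM,ACHK}, and two-interval quantities in thin-brane models in \cite{Kusuki,Tang}. We know of no model-independent bound on the two-interval transition.

In this paper we derive such bounds. We allow any warp factor that obeys the null energy condition (NEC), with no reflection symmetry, any number of minima, and possibly $c_+\neq c_-$. Let $c=\max(c_+,c_-)$, let $w$ be the conformal width of the causal shadow, and let $q=\ce/c_{LR}$. Our first result is that, for any two intervals on opposite boundaries,
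\begin{equation}\label{eq:intro1}
I(A:B)\le\frac{\ce}{c}\,I_{\BTZ}(A:B).
\end{equation}
Our second result concerns the transition. It occurs at $\cosh r_0t_c=\sinh r_0\theta_\infty/\sinh(D_*/2)$, where $D_*$ depends only on the interface. BTZ has $D_*=D_0:=2\arsinh1$, and in general
\begin{equation}\label{eq:intro2}
D_*\ \ge\ \max\left\{D_0+\sqrt2\,(q-1),\quad \frac{\pi}{2}\,q,\quad \frac{\pi}{2}\,\frac{w}{2+\log(c/\ce)}\right\}.
\end{equation}
Each of the three bounds is saturated in a limit. Since $q>1$ exactly when $w>0$, the first proves that any shadow advances the transition. The other two say when the transition disappears. The logarithm is necessary: there are black holes with arbitrarily wide shadows whose $t_c$ is arbitrarily close to the BTZ value. Our third result is that any shadow confines the mutual information to a bounded region in the plane of the two boundary times.

Section~\ref{sec:prop} describes the geometries and encodes the shadow in a positive measure. Section~\ref{sec:calc} expresses the extremal areas through this measure and proves \eqref{eq:intro1}. Section~\ref{sec:time} treats the transition and then specializes to Janus. We conclude in Section~\ref{sec:conc}. The appendices derive \eqref{eq:intro1} from strong subadditivity, give the small-$\gamma$ expansion, and answer a question of \cite{NOU} about the apparent horizon.

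\section{Properties of Janus-Type Black Holes}\label{sec:prop}

\subsection{The metric and its CFT interpretation}

We consider the metrics
\begin{equation}\label{eq:metric}
ds^2=dy^2+a(y)^2d\Sigma^2=\frac{d\mu^2+d\Sigma^2}{g(\mu)^2},\qquad
d\Sigma^2=-d\tau^2+r_0^2\cos^2\tau\,d\theta^2 .
\end{equation}
Here $g=1/a$, $d\mu=dy/a$, $|\tau|<\pi/2$ and $\theta\in\mathbb R$. The slices are patches of unit AdS$_2$, and the CFT time is defined by $\tanh r_0t=\sin\tau$. A prime denotes $d/d\mu$ and a dot denotes $d/dy$.

We assume that $g$ is $C^1$ and piecewise $C^2$ on $[\mu_-,\mu_+]$ and positive in the interior. At the ends, $g(\mu_\pm)=0$ and $g'(\mu_\pm)=\mp1/L_\pm$, so the two boundaries have AdS radii $L_\pm$ and central charges $c_\pm=3L_\pm/2G_N$. For a null vector $k$ with $k^y=1$,
\begin{equation}
R_{ab}k^ak^b=\frac{1+\dot a^2-a\ddot a}{a^2}=g\,(g''+g).
\end{equation}
The NEC is therefore
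\begin{equation}\label{eq:nec}
g''+g\ge0 .
\end{equation}
We call a metric with these properties a \emph{Janus-type black hole}. Nothing else is assumed about the matter.

The dual state is a thermofield double with a conformal interface $\mathcal D$ inserted halfway along the Euclidean evolution,
\begin{equation}
|\Psi\rangle\propto\sum_{m,n}e^{-\frac\beta4(E^+_m+E^-_n)}\langle E^+_m|\mathcal D|E^-_n\rangle\,|E^+_m\rangle|E^-_n\rangle ,
\end{equation}
as proposed for Janus in \cite{BGK}. We put $y=\mu=0$ at a global minimum of $a$ and define
\begin{equation}
\kappa:=\min a,\qquad s:=\frac\kappa a\in(0,1],\qquad q:=\frac12\int s\,d\mu .
\end{equation}

Two known formulas translate these quantities into interface data. The first is $\ce=3\kappa/2G_N$ \cite{KLS,KKOSW1}. The second, derived for Einstein--scalar walls in \cite{BBCPS}, is
\begin{equation}
c_{LR}=\frac{3}{G_N}\left(\frac1{L_+}+\frac1{L_-}+\int R_{ab}k^ak^b\,dy\right)^{-1}=\frac{3}{G_N\int g\,d\mu}.
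\end{equation}
Together they give $q=\ce/c_{LR}$. The proofs below use only the geometric definitions of $\kappa$ and $q$.

\subsection{Causal shadow region}

The Penrose diagram is the rectangle $\mu_-<\mu<\mu_+$, $|\tau|<\pi/2$. The causal shadow is a diamond whose width at $\tau=0$ is
\begin{equation}
w:=\mu_+-\mu_--\pi .
\end{equation}
BTZ has $s=\cos\mu$ and $w=0$.

Let $m_\pm$ be the image of the measure $d\mu$ on $\pm y>0$ under the map $\mu\mapsto s$. Their sum $m$ then satisfies $\int\psi(s)\,m(ds)=\int\psi(s(\mu))\,d\mu$. For BTZ it equals $m_0=2\,ds/\sqrt{1-s^2}$.

\begin{lemma}\label{lem}
The measures $\rho_\pm:=m_\pm-\frac12m_0$ are nonnegative. Their sum $\rho$ satisfies
\begin{equation}\label{eq:moments}
\int\rho(ds)=w,\qquad\int s\,\rho(ds)=2(q-1).
\end{equation}
It vanishes only for BTZ.
\end{lemma}

\begin{proof}
We use the monotonic quantity of \cite{KKOSW1}. By \eqref{eq:nec}, $(s'^2+s^2)'=2s'(s''+s)$ is nonnegative where $s'>0$ and nonpositive where $s'<0$. Start at any point and move in the direction of increasing $s$ until $s'=0$. Along the way $s'^2+s^2$ does not decrease, and it ends at a value $s^2\le1$. Hence
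\begin{equation}\label{eq:slope}
s'^2+s^2\le1
\end{equation}
everywhere. At the boundaries this gives $\kappa\le L_\pm$.

On each side of $y=0$ the function $s$ takes every value in $(0,1)$. So for $\psi\ge0$,
\begin{equation}
\int_{\pm y>0}\psi(s)\,d\mu\ \ge\ \int_{\pm y>0}\frac{\psi(s)\,|s'|\,d\mu}{\sqrt{1-s^2}}\ \ge\ \int_0^1\frac{\psi(s)\,ds}{\sqrt{1-s^2}} ,
\end{equation}
where the middle integral runs over $s<1$. This says $\rho_\pm\ge0$. The moments follow from $\int m_0=\pi$ and $\int s\,m_0=2$.

If $\rho=0$, each side has width $\pi/2$. By \eqref{eq:slope}, $\arccos s$ changes at rate at most one, and it must go from $0$ to $\pi/2$. Hence $s=\cos\mu$.
\end{proof}

We call $\rho$ the \emph{shadow measure}. The lemma shows that $w>0$ is equivalent to $q>1$.

\subsection{The Janus black hole}

For the Janus solution \cite{BGH} we set $L_\pm=1$ and write $\xi=\sqrt{1-2\gamma^2}$ and $\kappa_\pm^2=(1\pm\xi)/2$. Then
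\begin{equation}\label{eq:janus}
a^2=\kappa_+^2+\xi\sinh^2y,\qquad g'^2=1-g^2+\tfrac12\gamma^2g^4,\qquad\kappa=\kappa_+ .
\end{equation}
Using $\kappa_+^2+\kappa_-^2=1$ and $\kappa_+^2\kappa_-^2=\gamma^2/2$, we obtain
\begin{equation}\label{eq:janusm}
m(ds)=\frac{2\,ds}{\sqrt{(1-s^2)\left(1-\kappa_-^2(1+s^2)\right)}} .
\end{equation}
This density increases strictly with $\gamma$ at every $s$.

\section{Calculation of Holographic Entanglement Entropy}\label{sec:calc}

\subsection{Covariant holographic entanglement entropy}

Let $A$ and $B$ be spacelike intervals on the right and left boundary. Their endpoints may lie at four different times. As in \cite{HM,NOU}, the entropy $S_{A\cup B}$ is $1/4G_N$ times the smaller of two lengths \cite{HRT}. The disconnected candidate consists of the shortest geodesic for $A$ and the shortest geodesic for $B$. The connected candidate consists of two geodesics, each joining an endpoint of $A$ to the corresponding endpoint of $B$.

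Two points $(t_1,\theta_1)$ and $(t_2,\theta_2)$ of the AdS$_2$ patch have the invariant
\begin{equation}
Z=\frac{\cosh r_0(\theta_1-\theta_2)+\sinh r_0t_1\sinh r_0t_2}{\cosh r_0t_1\cosh r_0t_2}>-1 .
\end{equation}
It is the hyperbolic cosine of their distance if $Z\ge1$, and the cosine of their proper-time separation if $|Z|<1$. The two points are joined by a unique geodesic of the patch. Indeed, the coordinates $(\tanh r_0\theta,\ \tan\tau/\cosh r_0\theta)$ map the patch to a strip and its geodesics to straight lines.

A bulk geodesic with proper length $\ell$ projects to such an AdS$_2$ geodesic. It has a conserved quantity $j$:
\begin{equation}\label{eq:geo}
j=a^4\,\frac{d\Sigma^2}{d\ell^2},\qquad\left(\frac{dy}{d\ell}\right)^2=1-\frac{j}{a^2}.
\end{equation}

We renormalize a length by cutting it off at $|y|=Y$, subtracting $Y$ for each endpoint, and dividing by $\kappa$. Let $f_\pm(D)$ be the result for an interval of AdS$_2$ length $D$ on the right ($+$) or left ($-$) boundary. Let $h(Z)$ be the result for a geodesic between the two boundaries. Each endpoint occurs once in each candidate, so the choice of cutoff drops out of $I=S_A+S_B-S_{A\cup B}$:
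\begin{equation}\label{eq:MI}
I(A:B)=\frac{\ce}{6}\Big[f_+(D_A)+f_-(D_B)-h(Z_1)-h(Z_2)\Big]_+ ,
\end{equation}
where $[x]_+=\max(x,0)$.

All lengths will be expressed through the kernel
\begin{equation}
E(z,s):=\frac{1-\sqrt{[1-zs^2]_+}}{s},\qquad z\in\mathbb R .
\end{equation}
It is nondecreasing in $z$, has the sign of $z$, and satisfies $E\le1/s$. We write $Q(z)$, $Q_\pm(z)$, $Q_0(z)$, $R(z)$ and $R_\pm(z)$ for its integrals against $m$, $m_\pm$, $m_0$, $\rho$ and $\rho_\pm$. Thus $Q=Q_0+R$ and $Q_\pm=\frac12Q_0+R_\pm$. By Lemma~\ref{lem}, \emph{the functions $R_\pm$ are nondecreasing}.

\subsection{Extremal areas in connected phase}

A geodesic that crosses $y=0$ has $j<\kappa^2$, so $y$ is monotonic along it. First let $j=n^2\kappa^2$ with $0\le n<1$. By \eqref{eq:geo}, the AdS$_2$ distance between its ends is
\begin{equation}
\Delta=\int\frac{ns\,d\mu}{\sqrt{1-n^2s^2}}=\frac{d}{dn}Q(n^2),
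\end{equation}
and its renormalized length is $n\Delta-Q(n^2)$. The distance $\Delta$ increases with $n$. Since $m\ge m_0$, it is at least $2\artanh n$, so it takes every nonnegative value exactly once.

Next let $j=-p^2\kappa^2$. The ends are then separated by the proper time
\begin{equation}
T=\int\frac{ps\,d\mu}{\sqrt{1+p^2s^2}}=-\frac{d}{dp}Q(-p^2),
\end{equation}
which increases from $0$ to $\pi+w$. The renormalized length is $-pT-Q(-p^2)$.

So there is exactly one connected geodesic for every $Z>-1$. Because $\Delta(n)$ and $T(p)$ are increasing, its length is a Legendre transform:
\begin{align}
h(\cosh\Delta)&=\max_{0\le n\le1}\big[n\Delta-Q(n^2)\big],\label{eq:hs}\\
h(\cos T)&=\min_{p\ge0}\big[-pT-Q(-p^2)\big],\qquad0\le T<\pi .\label{eq:ht}
\end{align}

\subsection{Extremal areas in disconnected phase}

Take an interval on the right boundary; the left is identical. Every geodesic with these endpoints lies over the same spacelike AdS$_2$ geodesic, whose arclength we call $x$. The shortest one therefore realizes the Riemannian distance in the totally geodesic surface $dy^2+a^2dx^2$. When $a$ is not monotonic, several geodesics may compete. The following formula selects the right one.

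For $n\ge1$, let $y_+(n)\ge0$ be the largest $y$ with $a=n\kappa$. Define
\begin{equation}\label{eq:Qhat}
\hat Q_+(n):=\int_{0<y<y_+(n)}\frac{d\mu}{s}+\int_{y>y_+(n)}E(n^2,s)\,d\mu\ \ge\ Q_+(n^2),
\end{equation}
and define $y_-(n)$ and $\hat Q_-(n)$ in the same way on the left. Equality holds in \eqref{eq:Qhat} if $a$ is monotonic on that side. We claim that
\begin{equation}\label{eq:f}
f_\pm(D)=\min_{n\ge1}\big[nD-2\hat Q_\pm(n)\big].
\end{equation}

To prove this, put $J=n\kappa$. Wherever $a\ge J$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sqrt{dy^2+a^2dx^2}\ \ge\ J\,|dx|+\sqrt{1-J^2/a^2}\;|dy| .
\end{equation}
Given any curve between the endpoints, choose $J$ to be the minimum of $a$ along it. The curve then crosses the range $y_+(n)<y<Y$ at least twice. Its length is at least
\begin{equation}\label{eq:FJ}
JD+2\int_{y_+(n)}^Y\sqrt{1-J^2/a^2}\;dy .
\end{equation}

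Conversely, fix any $J\ge\kappa$. Run inward from the two endpoints towards each other along the curves that saturate \eqref{eq:CS}. If the two legs meet, stop there. Otherwise join them along $y=y_+(n)$, where $a=J$. In both cases the length is at most \eqref{eq:FJ}.

The distance is therefore the minimum of \eqref{eq:FJ} over $J$. Since $\hat Q_+$ grows only logarithmically with $n$, the minimizer stays bounded as $Y\to\infty$. Renormalizing gives \eqref{eq:f}.

Formula \eqref{eq:f} shows that $f_\pm$ is concave with slope at least one, and that $f_\pm(D)\le D$. In particular $f_\pm(D)=D+O(1)$ at large $D$.

\subsection{Comparison with the BTZ black hole}

For $m=m_0$ the integrals are elementary:
\begin{equation}\label{eq:Q0}
\begin{aligned}
Q_0(n^2)&=2n\artanh n+\log(1-n^2) &&(n<1),\\
Q_0(n^2)&=2n\artanh(1/n)+\log(n^2-1) &&(n>1),\\
Q_0(-p^2)&=-2p\arctan p+\log(1+p^2).
\end{aligned}
\end{equation}
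The extrema in \eqref{eq:hs}, \eqref{eq:ht} and \eqref{eq:f} lie at $n=\tanh\frac\Delta2$, $p=\tan\frac T2$ and $n=\coth\frac D2$. They give the familiar lengths
\begin{equation}
f_0(D)=2\log\sinh\frac D2,\qquad h_0(Z)=\log\frac{1+Z}{2}.
\end{equation}
The mutual information $I_\BTZ$ at central charge $c$ is \eqref{eq:MI} with $\ce$, $f_\pm$ and $h$ replaced by $c$, $f_0$ and $h_0$.

\begin{theorem}\label{thm1}
In every Janus-type black hole, any two spacelike intervals on opposite boundaries satisfy
\[
I(A:B)\le\frac{\ce}{c}\,I_\BTZ(A:B),
\]
where the BTZ black hole has the same $\beta$. The inequality is strict if $w>0$ and $I_\BTZ>0$. There is no geometry for which the coefficient $\ce/c$ can be lowered.
\end{theorem}

\begin{proof}
The disconnected phase involves only $z=n^2\ge1$, where $R_\pm(z)\ge R_\pm(1)$. So \eqref{eq:Qhat} and \eqref{eq:f} give
\begin{equation}\label{eq:fbound}
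f_\pm(D)\le f_0(D)-2R_\pm(1).
\end{equation}
The connected phase involves only $z\le1$, where $R(z)\le R(1)$. So \eqref{eq:hs} and \eqref{eq:ht} give
\begin{equation}\label{eq:hbound}
h(Z)\ge h_0(Z)-R(1).
\end{equation}
In \eqref{eq:MI} the constants add up to $-2R_+(1)-2R_-(1)+2R(1)=0$. This proves the inequality.

If $w>0$, then $R(z)<R(1)$ for all $z<1$. For $Z\ge1$, evaluating \eqref{eq:hs} at $n=\tanh\frac\Delta2<1$ shows that \eqref{eq:hbound} is strict. For $|Z|<1$ it is strict because $R(-p^2)\le0<R(1)$.

Finally, take two identical intervals at equal times and let their length grow. Then $Z_1=Z_2=1$, $h(1)=0$ and $f_\pm=D+O(1)$, so $I/I_\BTZ\to\ce/c$.
\end{proof}

The proof does not require the wormhole to be longer than in BTZ. It bounds the possible shortening of both candidates by the same constant, which then cancels.

\section{Time Evolution of Entanglement Entropy and Phase Transition}\label{sec:time}

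\subsection{The critical time}

Now let $A$ and $B$ both be $|\theta|\le\theta_\infty$ at time $t$. Then $Z_1=Z_2=1$ and
\begin{equation}\label{eq:mirror}
I=\frac{\ce}{6}\big[f_+(D)+f_-(D)\big]_+,\qquad\sinh\frac D2=\frac{\sinh r_0\theta_\infty}{\cosh r_0t}.
\end{equation}
By \eqref{eq:f} and \eqref{eq:fbound}, the sum $f_++f_-$ increases strictly from $-\infty$ to $\infty$. Let $D_*$ be its zero. If $2r_0\theta_\infty\le D_*$, there is no transition and $I=0$ at all $t$. Otherwise there is exactly one transition at positive time, given by
\begin{equation}\label{eq:tc}
\cosh r_0t_c=\frac{\sinh r_0\theta_\infty}{\sinh(D_*/2)} .
\end{equation}
The single number $D_*$ thus controls both the advance of the transition and its disappearance.

Evaluate \eqref{eq:f} at $D=D_*$ with the same $n=1/\sigma$ on both sides. For every $0<\sigma\le1$ we get
\begin{equation}\label{eq:master}
D_*\ \ge\ \frac{\sigma}{1}\big[\hat Q_+(1/\sigma)+\hat Q_-(1/\sigma)\big]\ \ge\ M(\sigma):=\int\varphi(s/\sigma)\,d\mu ,
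\end{equation}
where
\begin{equation}
\varphi(u):=\frac{1-\sqrt{[1-u^2]_+}}{u}\le\min(1,1/u).
\end{equation}
If $a$ is even and nondecreasing for $y>0$, then $f_\pm(D)=\min_\sigma[D-M(\sigma)]/\sigma$. In that case we have the exact result
\begin{equation}\label{eq:exact}
D_*=\max_{0<\sigma\le1}M(\sigma)\ \le\ \pi+w .
\end{equation}
For BTZ, \eqref{eq:Q0} gives
\begin{equation}\label{eq:M0}
M_0(\sigma)=2\artanh\sigma-\sigma\log\frac{\sigma^2}{1-\sigma^2},\qquad\frac{dM_0}{d\sigma}=-\log\frac{\sigma^2}{1-\sigma^2}.
\end{equation}
Its maximum is $D_0=2\arsinh1$, attained at $\sigma=1/\sqrt2$.

\subsection{Bounds on the transition}

\begin{theorem}\label{thm2}
Every Janus-type black hole satisfies
\begin{align}
D_*&\ge D_0+\sqrt2\,(q-1),\label{eq:b1}\\
D_*&\ge\frac\pi2\,q,\label{eq:b2}\\
D_*&\ge\frac\pi2\,\frac{w}{2+\log(c/\ce)} .\label{eq:b3}
\end{align}
In particular, the transition is strictly earlier than in BTZ, or absent, whenever $w>0$. It is absent whenever $2\theta_\infty\le\beta q/4$.
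\end{theorem}

\begin{proof}
Each bound is an average of \eqref{eq:master} over $\sigma$.

For \eqref{eq:b1} take $\sigma=1/\sqrt2$. We have $\varphi(u)\ge u/2$ for $u\le1$ and $\varphi(u)=1/u$ for $u\ge1$. Therefore $\varphi(\sqrt2s)\ge s/\sqrt2$ on $(0,1]$. By \eqref{eq:moments},
\[
M(1/\sqrt2)=D_0+\int\varphi(\sqrt2s)\,\rho(ds)\ge D_0+\sqrt2\,(q-1).
\]

For \eqref{eq:b2} use the probability measure $\sigma\,d\sigma/\sqrt{1-\sigma^2}$. The kernel has the Abel transform
\begin{equation}
\begin{aligned}
\int_0^1\varphi(s/\sigma)\frac{\sigma\,d\sigma}{\sqrt{1-\sigma^2}}
&=\frac1s\int_0^1\frac{\sigma^2\,d\sigma}{\sqrt{1-\sigma^2}}-\frac1s\int_s^1\sqrt{\sigma^2-s^2}\,\frac{\sigma\,d\sigma}{\sqrt{1-\sigma^2}}\\
&=\frac{\pi}{4s}-\frac{\pi(1-s^2)}{4s}=\frac\pi4\,s .
\end{aligned}
\end{equation}
Hence the average of $M$ is exactly $\frac\pi4\int s\,d\mu=\frac\pi2q$.

For \eqref{eq:b3} put $L=\max(L_+,L_-)$ and $\sigma_0=\kappa/L=\ce/c$. Let $\Omega$ be the region between $y_-(1/\sigma_0)$ and $y_+(1/\sigma_0)$, the outermost points where $a=L$. At conformal distance $x\le\pi/2$ from either boundary,
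\[
g=\frac{\sin x}{L_\pm}+\int_0^x\sin(x-\tilde x)\,(g''+g)\,d\tilde x\ \ge\ \frac{\sin x}{L}.
\]
So $a$ reaches $L$ within distance $\pi/2$ of each boundary, and $\int_\Omega d\mu\ge w$.

The first inequality of \eqref{eq:master} at $\sigma_0$ gives $D_*\ge\int_\Omega(\sigma_0/s)\,d\mu$. We add to it the inequality $D_*\ge M(\sigma)$ integrated against $d\sigma/\sigma$ over $[\sigma_0,1]$, and the inequality $D_*\ge M(1)$. The sum is
\begin{equation}\label{eq:sum}
\Big(2+\log\frac1{\sigma_0}\Big)D_*\ \ge\ \int_\Omega\left[\frac{\sigma_0}{s}+\int_{\sigma_0}^1\varphi(s/\sigma)\frac{d\sigma}\sigma+\varphi(s)\right]d\mu .
\end{equation}
Since $\varphi(u)\le1/u$, the first term in the bracket is at least $\int_0^{\sigma_0}\varphi(s/\sigma)\,d\sigma/\sigma$. Since $\varphi(u)/u$ increases on $(0,1]$, the last term is at least $\int_0^s\varphi(u)\,du/u=\int_1^\infty\varphi(s/\sigma)\,d\sigma/\sigma$. The bracket is therefore at least
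\begin{equation}\label{eq:mellin}
\int_0^\infty\varphi(u)\frac{du}{u}=\Big(\frac\pi2-1\Big)+1=\frac\pi2 .
\end{equation}
This proves \eqref{eq:b3}.
\end{proof}

\subsection{Optimality of the bounds}

One family of geometries tests all three bounds. Choose $\lambda>0$, $\Lambda\ge0$ and $w_0\ge0$. With $x=|\mu|-w_0/2$, $x_1=\arctan\lambda$ and $x_2=x_1+\Lambda/\lambda$, set
\begin{equation}
s=\begin{cases}
1,&x\le0,\\
\cos x,&0\le x\le x_1,\\
e^{-\lambda(x-x_1)}\cos x_1,&x_1\le x\le x_2,\\
e^{-\Lambda}\cos(x-\Lambda/\lambda),&x_2\le x\le\pi/2+\Lambda/\lambda .
\end{cases}
\end{equation}
This function is $C^1$ and obeys \eqref{eq:nec}. It has $c/\ce=e^\Lambda$ and $w=w_0+2\Lambda/\lambda$, and the exact formula \eqref{eq:exact} applies to it.

We bound $M(\sigma)$ piece by piece. The plateau contributes $w_0\sigma$. The two caps $0\le x\le x_1$ contribute at most $2\lambda$, because $\varphi\le1$. They also contribute at most $D_0$, because their measure is part of $m_0$. For $x\ge x_1$ we have $|s'|\ge\lambda s$, so by \eqref{eq:mellin} the remainder contributes at most
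\[
\frac2\lambda\int_0^1\varphi(s/\sigma)\frac{ds}s=\frac2\lambda\Big(\frac\pi2-\sigma\Big).
\]
Altogether,
\begin{equation}\label{eq:upper}
D_*\le\frac\pi\lambda+\min(2\lambda,D_0)\qquad\text{if }w_0\le2/\lambda .
\end{equation}

\paragraph{Narrow shadow.}
For $\Lambda=0$, the measure $\rho$ is a point mass $w_0$ at $s=1$, and $q=1+w_0/2$. Then
\[
D_*=\max_\sigma\,[M_0(\sigma)+w_0\sigma]=D_0+\sqrt2\,(q-1)+O\big((q-1)^2\big).
\]
So the slope $\sqrt2$ in \eqref{eq:b1} is optimal.

\paragraph{Wide shadow.}
Take $w_0=2/\lambda$, and let $\lambda\to0$ and $\Lambda\to\infty$. The plateau and the exponential pieces give $\lambda q\ge1+(1-e^{-\Lambda})\cos x_1\to2$, and $\lambda w=2(1+\Lambda)$. The right-hand sides of \eqref{eq:b2} and \eqref{eq:b3} are then at least $(1-o(1))\,\pi/\lambda$, while \eqref{eq:upper} gives $D_*\le(1+o(1))\,\pi/\lambda$. So both constants $\pi/2$ are optimal.

\paragraph{A wide shadow that does not advance the transition much.}
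Take $w_0=0$, fix any $w>0$, and put $\Lambda=\lambda w/2$. Then $D_0<D_*\le D_0+\pi/\lambda$, so $t_c$ tends to the BTZ value as $\lambda\to\infty$. Thus the NEC gives no improvement of $D_*\ge D_0$ in terms of $w$ alone. The disappearance of the transition found in \cite{NOU} holds for all wide shadows at fixed $\ce/c$, by \eqref{eq:b3}, but it fails in general.

\subsection{Unequal times}

Keep both intervals at $|\theta|\le\theta_\infty$, but put $A$ at time $t_+$ and $B$ at time $t_-$. In BTZ the mutual information depends only on $t_++t_-$, so it survives forever along $t_+=-t_-$. Any shadow destroys this.

\begin{theorem}\label{thm3}
Let $w>0$ and $\eta=\min(q-1,\pi/2)$. Then
\begin{equation}
I(A:B)\le\frac{\ce}{3}\left[\log\frac{\sinh^2r_0\theta_\infty}{\sin^2\eta\,\cosh r_0t_+\cosh r_0t_-}\right]_+ .
\end{equation}
In particular, $I$ vanishes outside a bounded region of the $(t_+,t_-)$ plane.
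\end{theorem}

\begin{proof}
Apply Cauchy--Schwarz to the vector $(1,ps)$ and the unit vector $(\sqrt{1-s^2},s)$. This gives $\sqrt{1+p^2s^2}\ge\sqrt{1-s^2}+ps^2$, that is, $E(1,s)-E(-p^2,s)\ge ps$. By \eqref{eq:moments},
\[
R(1)-R(-p^2)\ge2p\,(q-1)\ge2p\,\eta .
\]
Inserting this and $T<\pi$ into \eqref{eq:ht}, we find
\[
h(\cos T)+R(1)\ \ge\ \min_{p\ge0}\big[-p(\pi-2\eta)-Q_0(-p^2)\big]=2\log\sin\eta .
\]
For $Z\ge1$ the same bound follows from \eqref{eq:hbound}, since $h_0\ge0$ there. Combining it with \eqref{eq:fbound} in \eqref{eq:MI} gives the result.
\end{proof}

For a large interval and a narrow shadow, the mutual information along $t_+=-t_-$ is gone by $|t_\pm|\simeq\theta_\infty+\frac{\beta}{2\pi}\log\frac1{q-1}$. This logarithm resembles the scrambling time of a shock wave \cite{SS}.

\subsection{The Janus black hole at arbitrary deformation}

The Janus warp factor is even and increasing for $y>0$. Hence \eqref{eq:janusm} and \eqref{eq:exact} give
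\begin{equation}\label{eq:janusD}
D_*(\gamma)=\max_{0<\sigma\le1}\ 2\int_0^1\frac{\sigma-\sqrt{[\sigma^2-s^2]_+}}{s\sqrt{(1-s^2)\left(1-\kappa_-^2(1+s^2)\right)}}\,ds .
\end{equation}
With \eqref{eq:tc}, this is the transition time for all $\gamma$ and $\theta_\infty$.

The density \eqref{eq:janusm} increases with $\gamma$, so $D_*$ increases strictly and $t_c$ decreases strictly. Since $\ce=c\kappa_+$ also decreases, the mutual information \eqref{eq:mirror} at any fixed time decreases strictly with $\gamma$ until it vanishes.

\paragraph{Small $\gamma$.}
Appendix~\ref{app:exp} shows that, for $r_0\theta_\infty\gg1$,
\begin{equation}\label{eq:tcsmall}
t_c\simeq\theta_\infty-\frac{2+5\sqrt2\,\arsinh1}{16}\,\frac{\gamma^2}{r_0}+O(\gamma^4)
\simeq\theta_\infty-0.5145\,\frac{\beta}{2\pi}\,\gamma^2 .
\end{equation}
The shift quoted in \cite{NOU} is $2.058\,\gamma^2$, which differs by a factor $4r_0$. Equating the two areas given in that paper yields \eqref{eq:tcsmall}. The advance is thus proportional to $\beta$.

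\paragraph{Large $\gamma$.}
For $y>0$, the function $\sqrt{1-\kappa_+^2/a^2}$ is the $y$-derivative of $\log(a+\sqrt\xi\cosh y)$. This evaluates $M(1)$, and \eqref{eq:exact} gives
\begin{equation}
\frac2{\kappa_+}\log\Big(1+\frac{\kappa_+}{\sqrt\xi}\Big)\ \le\ D_*(\gamma)\ \le\ \pi+w=\frac{2}{\kappa_+}K\!\left(\kappa_-^2/\kappa_+^2\right),
\end{equation}
where $K$ is the complete elliptic integral of the first kind. As $\xi\to0$, both sides equal $\sqrt2\log(1/\xi)+O(1)$. So for Janus the critical interval length is $2\theta_c=(w+O(1))/r_0$. The estimate of $\theta_c$ in \cite{NOU} is the $\xi\to0$ form of the lower bound.

\section{Conclusions}\label{sec:conc}

We have shown that the null energy condition attaches a positive measure to the causal shadow of any AdS$_2$-sliced black hole. Its mass is the width of the shadow, and its first moment is $2(\ce/c_{LR}-1)$. Positivity of this measure gives the bound $I\le(\ce/c)\,I_\BTZ$. It also shows that the earlier transition seen in the Janus black hole occurs in the whole class, at any strength of the deformation.

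The disappearance of the transition is more delicate. The width of the shadow does not force it. A large ratio $\ce/c_{LR}$ does: intervals shorter than $\frac\beta4\,\ce/c_{LR}$ share no mutual information at order $1/G_N$ at any equal time.

Several questions remain. Our bounds on $D_*$ are optimal as $q\to1$ and as $q\to\infty$, but we have not found the best bound in between. We treated one interval on each side of a planar black hole in classical gravity, and we make no claim about several intervals or higher dimensions. Appendix~\ref{app:ssa} derives the inequality of Theorem~\ref{thm1} without a bulk, and it would be interesting to do the same for \eqref{eq:b2}.

\appendix

\section{The Mutual Information Bound from Strong Subadditivity}\label{app:ssa}

The map $X=\pm e^{r_0\theta}\cosh r_0t$, $X^0=e^{r_0\theta}\sinh r_0t$ sends the two boundaries to the two Rindler wedges of Minkowski space. The state becomes the vacuum with an interface at $X=0$. Let $U=X-X^0$ and $V=X+X^0$. For an interval with left endpoint $1$ and right endpoint $2$, define
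\begin{equation}
\zeta=\log\frac{(U_2-U_1)(V_2-V_1)}{4|X_1X_2|}.
\end{equation}
This equals $f_0$ for an interval on one side and $h_0$ for an interval that crosses the interface.

We make the usual field theory assumptions. The entropy of an interval is a sum of endpoint terms and a continuous function of $\zeta$, which we call $F_\pm(\zeta)$ on one side and $H(\zeta)$ for crossing intervals. Strong subadditivity and weak monotonicity hold on every Cauchy slice. The endpoint terms cancel in every inequality below.

\paragraph{Convexity.}
This step is the Casini--Huerta argument \cite{CH}. It was applied to crossing intervals with $\zeta\ge0$ in \cite{GKOW}, and to intervals in AdS$_2$ in \cite{AST}. Enlarge an interval by increasing $U_2$ and by decreasing $V_1$. Because $2X=U+V$, the two moves shift $\zeta$ additively, by amounts $\delta_2$ and $\delta_1$. Their rates are
\begin{equation}
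\frac{\partial\zeta}{\partial U_2}=\frac{U_1+V_2}{2X_2(U_2-U_1)},\qquad
-\frac{\partial\zeta}{\partial V_1}=\frac{U_1+V_2}{2X_1(V_2-V_1)} .
\end{equation}
Every value of $\zeta$ occurs with $U_1+V_2\ne0$, and then $\delta_1\delta_2$ has the sign of $X_1X_2$. Strong subadditivity reads
\[
S(\zeta+\delta_1)+S(\zeta+\delta_2)\ge S(\zeta)+S(\zeta+\delta_1+\delta_2).
\]
Hence $F_\pm$ is concave and $H$ is convex on the whole real line.

\paragraph{Large $\zeta$.}
Put $\zeta_\ell^\pm=\log[(\ell\pm1)^2/4\ell]$ for $\ell>2$. Strong subadditivity for $[-1,2]$ and $[1,\ell]$, and for their mirror images, gives $H(\zeta^+_\ell)\le F_\pm(\zeta^-_\ell)+\text{const}$. Weak monotonicity for $[-1,\ell]$ and $[-\ell,1]$ gives
\begin{equation}\label{eq:wm}
F_+(\zeta^-_\ell)+F_-(\zeta^-_\ell)\le2H(\zeta^+_\ell).
\end{equation}
These inequalities force the asymptotic slopes of $F_+$, $F_-$ and $H$ to be finite and equal. Their common value is $k=\ce/6$, in agreement with \cite{KKOSW1,ACHK}. It follows that $F_\pm-k\zeta$ is nondecreasing and $H-k\zeta$ is nonincreasing.

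\paragraph{The bound.}
Take any four values $\zeta_A,\zeta_B,\zeta_1,\zeta_2$. By these monotonicity properties, for large $\ell$,
\begin{multline}
F_+(\zeta_A)+F_-(\zeta_B)-H(\zeta_1)-H(\zeta_2)-k\,(\zeta_A+\zeta_B-\zeta_1-\zeta_2)\\
\le F_+(\zeta_\ell^-)+F_-(\zeta_\ell^-)-2H(\zeta_\ell^+)+2k\,(\zeta_\ell^+-\zeta_\ell^-).
\end{multline}
By \eqref{eq:wm}, the right-hand side is at most $2k(\zeta^+_\ell-\zeta^-_\ell)$, which tends to zero. Let $S_1$ and $S_2$ be the entropies of the two crossing intervals that join corresponding endpoints of $A$ and $B$. We have shown that
\begin{equation}
S_A+S_B-S_1-S_2\le\frac{\ce}{6}\,(\zeta_A+\zeta_B-\zeta_1-\zeta_2)
\end{equation}
in any interface CFT that satisfies our assumptions. The bound \eqref{eq:intro1} follows whenever $S_{A\cup B}=\min(S_A+S_B,\ S_1+S_2)$, whether or not the dual is three-dimensional Einstein gravity.

\section{The $\gamma$-Expansion of the Critical Time}\label{app:exp}

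Since $\kappa_-^2=\gamma^2/2+O(\gamma^4)$, expanding \eqref{eq:janusm} gives
\[
\rho(ds)=\frac{\gamma^2}{2}\,\frac{1+s^2}{\sqrt{1-s^2}}\,ds+O(\gamma^4).
\]
The maximum of $M_0$ is nondegenerate, so to first order we may evaluate $M$ at $\sigma=1/\sqrt2$. We need the two integrals
\begin{equation}
\int_0^1\frac{\varphi(s/\sigma)\,ds}{\sqrt{1-s^2}}=\frac{M_0(\sigma)}{2},\qquad
\int_0^1\frac{\varphi(s/\sigma)\,s^2\,ds}{\sqrt{1-s^2}}=\frac{\sigma+(1-\sigma^2)\artanh\sigma}{2}.
\end{equation}
With $\alpha=\arsinh1=\artanh(1/\sqrt2)$, they give
\begin{equation}
D_*=2\alpha+\frac{5\alpha+\sqrt2}{8}\,\gamma^2+O(\gamma^4),\qquad
\log\sinh\frac{D_*}2=\frac{2+5\sqrt2\,\alpha}{16}\,\gamma^2+O(\gamma^4).
\end{equation}
Inserting this into \eqref{eq:tc} yields \eqref{eq:tcsmall}.

\section{Extremal Surfaces and the Apparent Horizon}\label{app:AH}

On numerical evidence, \cite{NOU} suggested that disconnected surfaces in the Janus black hole never cross the apparent horizon, and asked for a proof. We show that, for every $\gamma>0$, this is true of the returning points but false for the surfaces as a whole.

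For $y,\tau>0$ the apparent horizon is $\tan\tau_{\rm AH}=\dot a$, and the trapped region is $\tau>\tau_{\rm AH}$. By \eqref{eq:janus},
\begin{equation}\label{eq:AH}
\cos^2\tau_{\rm AH}=\frac{g^2}{g^2+g'^2}=\frac{g^2}{1+\gamma^2g^4/2}.
\end{equation}

Consider the geodesic for the interval $|\theta|\le\theta_\infty$ at time $t>0$, returning at $a=J$. Measure the AdS$_2$ arclength $x$ from the returning point. Since $\sin\tau$ is a linear embedding coordinate of AdS$_2$,
\begin{equation}\label{eq:traj}
\sin\tau=\tanh r_0t\;\frac{\cosh x}{\cosh(D/2)},\qquad
\frac D2-x=\int_0^g\frac{J\tilde g\,d\tilde g}{|\tilde g'|\sqrt{1-J^2\tilde g^2}} .
\end{equation}
If $g^2+g'^2$ were a constant $b^2>1/J^2$, the full integral would give $D/2=\artanh(1/Jb)$. In fact $g^2+g'^2$ increases with $g$, from $1$ at the boundary to $(1+\dot a_*^2)/J^2$ at the returning point. Therefore
\begin{equation}\label{eq:twosided}
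\frac1{\sqrt{1+\dot a_*^2}}<\tanh\frac D2<\frac1J ,
\end{equation}
where the upper bound is trivial for $J\le1$.

The lower bound in \eqref{eq:twosided} gives
\[
\sin\tau_*<\frac1{\cosh(D/2)}<\frac{\dot a_*}{\sqrt{1+\dot a_*^2}}=\sin\tau_{\rm AH}.
\]
So the returning point is always outside the apparent horizon.

Now fix $D$ and let $t\to\infty$, with $\theta_\infty$ growing according to \eqref{eq:mirror}. At small $g$ we have $D/2-x=Jg^2/2+O(g^4)$. The limiting curve in \eqref{eq:traj} therefore obeys
\begin{equation}
\cos^2\tau=J\tanh(D/2)\,g^2+O(g^4).
\end{equation}
By the upper bound in \eqref{eq:twosided}, this is strictly smaller than \eqref{eq:AH} at some fixed small $g>0$. By continuity, the same holds at that $g$ for all sufficiently large finite $t$. The legs of the surface thus enter the trapped region. If we choose $D<D_*$, this surface is part of the one that computes $S_{A\cup B}$.

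\end{document}
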